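# Stable functors on shellable posets: a short proof by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrión Santiago and Díaz Ramos proved that if a functor $F$ on a dual CL-shellable poset $P$ is stable at degree $i$, then $H^i(P\setminus\{\hat1\};F)=0$. The poset need not be finite or pure. Their proof uses a model structure, an explicit fibrant replacement and five auxiliary lemmas. We give a proof of less than a page from the definition of derived functors. It rests on one observation: if $F$ is stable at $i$ and $F\subseteq I$ with $I$ injective, then $I/F$ is stable at $i-1$. The proof also removes the countability axiom from the theorem.

## 1. The theorem

### Definitions

Let $P$ be a poset with a greatest element $\hat 1$, and put $X=P\setminus\{\hat1\}$. Write $p\prec q$ if $q$ covers $p$. We assume that every element of $X$ is $\le$ some coatom. This holds whenever $P$ has finite length, and so for all the bounded posets of [CD].

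A *path of length $k$* is a chain $c=(c_0\prec c_1\prec\dots\prec c_k=\hat1)$. If $h\prec c_0$, then $hc$ denotes the path of length $k+1$ obtained by adding $h$.

Suppose that for every path $c$ we are given a strict well-order $\sqsubset_c$ on the set of elements covered by $c_0$. For paths of positive length, define

$$C(hc)=\{q\prec h \;:\; q<g \text{ for some } g\sqsubset_c h\}.$$

For the path of length $0$, let $C(\hat1)$ be the set of all coatoms. (In [CD] this set is taken to be empty. The choice affects neither the axioms below nor stability.)

The well-orders form a *recursive coatom ordering* if the following hold for every path $c$.

* **CL1.** $C(c)$ is an initial segment of $\sqsubset_c$.
* **CL2.** If $g\sqsubset_c h$, $p<g$ and $p<h$, then there are $g'\sqsubset_c h$ and $q\prec h$ with $p\le q<g'$.

For finite posets this notion is due to Björner and Wachs [BW1, BW2]. A bounded poset is *dual CL-shellable* in the sense of [CD, Definition 1.2] if it has such an ordering satisfying one more axiom, **CL0**: every initial segment of every $\sqsubset_c$ is finite or isomorphic to $\mathbb N$. We do not assume CL0.

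For a path $c$, let

$$U_c=\{p : p\le q\text{ for some } q\in C(c)\}.$$

This is a lower set of $X$, and $U_{\hat1}=X$. For paths of positive length it is the set $\langle C(c)\rangle$ of [CD].

Let $R$ be a ring with unit and let $F\colon X^{\mathrm{op}}\to R\text{-Mod}$ be a functor. For $x\in F(q)$ and $p\le q$, write $x|_p$ for the image of $x$ in $F(p)$. A *section* of $F$ over a lower set $U$ is a family $(s_p)_{p\in U}$ with $s_p\in F(p)$ and $s_q|_p=s_p$ whenever $p\le q$. The sections form the module $\Gamma(U,F)=\lim_U F$. By definition, $H^n(X;-)$ is the $n$-th right derived functor of $\Gamma(X,-)$.

Following [CD, Definition 3.1], $F$ is *stable at $i\ge1$* if the map

$$F(c_0)\longrightarrow\Gamma(U_c,F),\qquad x\longmapsto (x|_p)_{p\in U_c},$$

is surjective for every path $c$ of length $i$.

**Theorem 1.** *Let $P$ have a recursive coatom ordering, and let $i\ge1$. If $F\colon X^{\mathrm{op}}\to R\text{-Mod}$ is stable at $i$, then $H^i(X;F)=0$.*

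A functor defined on all of $P$, as in [CD], is simply restricted to $X$. Its value at $\hat1$ enters neither the hypothesis nor the conclusion.

### Previous work and what is new

For bounded $P$ satisfying CL0 and commutative $R$, Theorem 1 is the main theorem of Carrión Santiago and Díaz Ramos [CD, Theorem 3.3]. Theirs is the only earlier proof that I know. Related criteria give vanishing in all positive degrees, for flasque or fibrant functors [BBR, CD0], or in all degrees above a bound [C].

The contribution of this note is a simpler proof. In [CD] the functor is fixed and the induction passes to smaller shellable posets. Here the poset is fixed and the induction changes the functor, lowering the degree of stability by one at each step. Section 4 lists the steps that this makes unnecessary. It also shows that the new proof covers uncountable posets and needs stability on only some of the paths.

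The argument is modelled on the classical proof that flasque sheaves are acyclic [G, II.3.1], [H, III.2.4–2.5]. The device of correcting lifts one at a time, used in Lemma 2, comes from that proof. It also appears in Eklof's lemma [ET, Lemma 1] and in [CD, Lemma 3.8]. None of these results is assumed.

The proof of Theorem 1 assumes only the following textbook facts [W, §§2.3–2.5]. The functors $X^{\mathrm{op}}\to R\text{-Mod}$ form an abelian category with enough injectives, in which exactness is checked objectwise. Right derived functors have long exact sequences and vanish on injectives in positive degrees.

## 2. The proof

We begin with two direct consequences of the definitions.

**(A)** *For every path $c$ and every $h\prec c_0$,*

$$U_{hc}=P_{\le h}\cap\bigcup_{g\sqsubset_c h}P_{\le g}.$$

The inclusion $\subseteq$ follows from the definition of $C(hc)$. Conversely, let $p\le h$ and $p\le g$, with $g\sqsubset_c h$. Both inequalities are strict, because $g$ and $h$ are incomparable. So CL2 gives $q\in C(hc)$ with $p\le q$.

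**(B)** *If $I$ is an injective functor, every section of $I$ over a lower set $U$ extends to $X$.*

Let $R_U$ be the subfunctor of the constant functor $R_X$ that equals $R$ on $U$ and $0$ elsewhere. A section of $I$ over $U$ is the same thing as a morphism $R_U\to I$. By injectivity, this morphism extends to $R_X$.

**Lemma 2.** *Let $0\to F\to I\xrightarrow{\pi}G\to0$ be an exact sequence of functors, with $F$ stable at $i$. Then $\Gamma(U_c,I)\to\Gamma(U_c,G)$ is surjective for every path $c$ of length $i-1$.*

*Proof.* Let $s\in\Gamma(U_c,G)$. By recursion along the well-order $\sqsubset_c$, we choose $e_h\in I(h)$ for each $h\in C(c)$ so that

$$\pi(e_h)=s_h,\qquad\text{and}\qquad e_h|_p=e_g|_p\ \text{ whenever } g\sqsubset_c h \text{ and } p\le g,h. \tag{$*$}$$

Then $p\mapsto e_h|_p$, for any $h\in C(c)$ with $p\le h$, is a well-defined section over $U_c$ that lifts $s$.

Fix $h\in C(c)$. By CL1, every $g\sqsubset_c h$ lies in $C(c)$, so $e_g$ has already been chosen. By $(*)$, these elements define a section $t$ of $I$ that lifts $s$ over $\bigcup_{g\sqsubset_c h}P_{\le g}$.

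Choose any $e\in I(h)$ with $\pi(e)=s_h$. By (A), the difference $t_p-e|_p$ is defined exactly for $p\in U_{hc}$. These differences are killed by $\pi$, so they form a section of $F$ over $U_{hc}$. Since $hc$ has length $i$, stability gives $x\in F(h)$ with $x|_p=t_p-e|_p$ for all $p\in U_{hc}$. Then $e_h=e+x$ satisfies $(*)$. ∎

*Proof of Theorem 1.* We use induction on $i$, for all functors at once. Choose an exact sequence $0\to F\to I\xrightarrow{\pi}G\to0$ with $I$ injective.

Let $i=1$. Lemma 2, applied to the path of length $0$, says that $\Gamma(X,I)\to\Gamma(X,G)$ is surjective. Its cokernel is $H^1(X;F)$, which is therefore zero.

Let $i\ge2$. We claim that $G$ is stable at $i-1$. Take a path $c$ of length $i-1$, so that $c_0\in X$, and a section $s\in\Gamma(U_c,G)$. By Lemma 2, $s$ lifts to a section of $I$ over $U_c$. By (B), the lift extends to a section $t$ over $X$. Then $\pi(t_{c_0})\in G(c_0)$ restricts to $s$, which proves the claim. The long exact sequence and the induction hypothesis now give

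$$H^i(X;F)\cong H^{i-1}(X;G)=0. \qquad ∎$$

## 3. The homological version

The companion result [CD, Theorem 3.5] follows formally. For covariant functors, let $H_n(X;-)$ be the left derived functors of $\operatorname{colim}_X$.

**Corollary 3.** *Let $P$ have a recursive coatom ordering, let $i\ge1$, and let $F\colon X\to R\text{-Mod}$ be a functor. If $\operatorname{colim}_{U_c}F\to F(c_0)$ is injective for every path $c$ of length $i$, then $H_i(X;F)=0$.*

*Proof.* Put $M^*=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. This operation is exact and turns colimits into limits, and $M^*=0$ only if $M=0$. Hence $F^*\colon X^{\mathrm{op}}\to R^{\mathrm{op}}\text{-Mod}$ is stable at $i$.

Take a projective resolution $Q_\bullet\to F$. Each $Q_n^*$ is injective, because $\operatorname{Hom}(G,Q_n^*)\cong\operatorname{Hom}(Q_n,G^*)$ is exact in $G$. So $Q_\bullet^*$ is an injective resolution of $F^*$, and

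$$H_i(X;F)^*\cong H^i\big((\operatorname{colim}_XQ_\bullet)^*\big)\cong H^i\big(\Gamma(X,Q_\bullet^*)\big)=H^i(X;F^*).$$

The last module is zero by Theorem 1. ∎

## 4. Comparison and remarks

### Comparison with the original proof

| Ingredient of the proof in [CD] | Counterpart here |
|---|---|
| Reedy model structure, Quillen adjunction, and a fibrant replacement built from iterated mapping cocylinders (Theorem 2.1, Propositions 2.3 and 2.5) | One embedding $F\subseteq I$ |
| Splitting of the restriction maps of that replacement, by a separate induction on the length of the poset (Lemmas 3.6 and 3.7) | (B), the definition of injectivity |
| Finality of the elements of codegrees 1 and 2 (Lemma 1.3) | (A), a restatement of CL2 |
| Shellability of subposets (Lemma 1.5) and transfer of stability to them | Not needed, since the poset never changes |
| Construction of a primitive of a cocycle, one coatom at a time (Lemma 3.8) | Lemma 2, with sections in place of cochain complexes |

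### Uncountable posets

Axiom CL0 forces a poset of finite length with a greatest element to be countable. The recursion in Lemma 2 works for any well-order, so this restriction disappears.

For example, Theorem 1 applies to the lattice of all subspaces of $\mathbb R^n$. Choose the well-orders by recursion on the length of $c$, always putting $C(c)$ first. Then CL1 holds by construction, and CL2 holds with $g'=g$ and $q=g\cap h$.

### Fewer paths suffice

Call the path of length $0$ *active*, and call $hc$ active if $c$ is active and $h\in C(c)$. For a given $c$, Lemma 2 uses stability only at the paths $hc$ with $h\in C(c)$. The proofs therefore remain valid with "active path" in place of "path". So the hypotheses of Theorem 1 and Corollary 3 need only be checked on the active paths of length $i$.

This condition is strictly weaker than stability. Take the lattice of subsets of $\{1,2,3\}$, with all orders lexicographic. The only active path of length $2$ with $C(c)\neq\emptyset$ is $\{3\}\prec\{2,3\}\prec\hat1$. Thus $H^2(X;F)=0$ as soon as $F(\{3\})\to F(\emptyset)$ is surjective. Stability at $2$, for any ordering, requires at least two of the three maps $F(\{j\})\to F(\emptyset)$ to be surjective.

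### Strictness in CL2

We read the order in CL2 as strict, as in [BW2], whose definition [CD] extends. Allowing $g'=h$ would make the axiom vacuous in finite length, and the theorem would then be false.

To see this, let $R\ne0$ and let $P$ be the union of two chains $\hat0<a<h<\hat1$ and $\hat0<a'<h'<\hat1$. Every path of positive length has $C(c)=\emptyset$, so CL1 holds and every functor is stable. But for $F=R_{\{\hat0\}}$, the map $\Gamma(X,R_X)\to\Gamma(X,R_X/F)$ is the diagonal $R\to R^2$. It is not surjective, so $H^1(X;F)\ne0$.
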